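\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Free Riding in Networks:\\ A Short Proof of Existence and Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the game of Kinateder and Merlino, wealth is divided among a private good, a local public good, and links that give access to what others provide. We give a short, self-contained proof of their main result: sociable equilibrium networks are core-periphery graphs, strict ones are nested split graphs, and a sociable equilibrium exists. The structure follows from three exchanges that leave a player's spending unchanged. Existence follows from ranking the players and taking the largest viable size of the core. The argument also removes the original bound on the slope of Engel curves, so normality alone guarantees existence.
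\end{abstract}

\section{Introduction}

Someone who needs information can gather it herself or follow a person who already has. Both activities use resources that could have gone to other things. Whom it pays to follow depends on how much each person gathers, and that in turn depends on whom each person follows.

\citet{KM21}, henceforth KM, model this situation as a game with budget constraints and general preferences. Their main result has two parts. The first says that equilibria in which indifferent players form links, called sociable, have core-periphery networks, and that strict equilibria have nested split graphs (their Proposition 1). The second says that a sociable equilibrium exists if both goods are normal and Engel curves have slope at most some unspecified $\overline{\gamma}\leq 1$ (their Proposition 2).\footnote{Numbering and comparisons refer to the arXiv version of KM. The abstract of the 2023 journal version likewise announces existence under sufficient conditions.}

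This note proves both parts by a simpler route. For the first, we compare strategies that cost the same and deliver the same private consumption. Such strategies are ranked by public good consumption alone. The core-periphery structure then needs neither demand theory nor an analysis of components, and players who provide exactly the linking cost are not a special case.

For the second part, KM fix a core, apply a theorem of \citet{BBV} to its members, treat flat Engel curves separately, and use the slope bound to keep the other players from providing too much. We fix only the \emph{size} of the core and let a ranking fill it. Each size gives one monotone equation in one unknown, and the inequality $c+1\leq 2c$ shows that the largest viable size $c$ leaves no outsider providing enough to attract a link. The only tools are the intermediate value theorem and one convergent subsequence.

The slope bound is never used, so the result holds with $\overline{\gamma}=1$. KM suggest that steep Engel curves may stand in the way of existence. They do not. To our knowledge, this has not been shown before.

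Several ingredients come from earlier work. The comparisons behind our first lemma are in essence those of KM's Lemma 2 and of their proof of nestedness. Adding up inverse demands goes back to \citet{BBV}, and KM do so for a given core. The functions by which we rank players are the replacement functions of \citet{CH}, without truncation at zero, and \citet{AM} identify contributors to a global public good by a ranking. Choosing a group size at which the next size fails is the idea behind the stable cartels of \citet{dAJGW}. Closest to our construction is KM's proof of their Proposition 4, which enlarges the core in order of wealth when preferences and prices are identical. With heterogeneous preferences there is no fixed order to follow. What we add is to rank the players afresh at each level of total provision, and to compare total provision across consecutive sizes.\footnote{For local public goods on a fixed network, see \citet{BK} and \citet{Allouch}. For endogenous networks without income effects, see \citet{GG}, \citet{KM17} and, with two public goods, \citet{AllmisMerlino}.}

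Section \ref{model} recalls the game, Section \ref{main} states and explains the results, and Section \ref{conclusions} concludes. The appendix contains the proofs.

\section{Model}\label{model}

The game is that of KM.

\smallskip
\noindent\textbf{Players and strategies.} Each player $i\in N=\{1,\dots,n\}$ has wealth $w_i>0$. She chooses a public good provision $x_i\geq 0$, a private consumption $y_i\geq 0$, and a set $N_i\subseteq N\setminus\{i\}$ of players to link to, subject to
\[
x_i+p_iy_i+k|N_i|=w_i.
\]
Here $p_i>0$ is her price for the private good and $k>0$ is the cost of a link.

\smallskip
\noindent\textbf{Network.} The sets $N_i$ form a directed network. It is a \emph{core-periphery graph} with core $C$ if any two members of $C$ link to each other and every link points to a member of $C$. The players outside $C$ who have a link form the periphery. As in KM, the remaining players are isolated. A core-periphery graph is a \emph{nested split graph} if the link sets of the periphery players are totally ordered by inclusion.

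\smallskip
\noindent\textbf{Payoffs.} Player $i$ receives spillovers $\overline{x}_{-i}=\sum_{j\in N_i}x_j$ and consumes $\overline{x}_i=x_i+\overline{x}_{-i}$ of the public good. Her payoff is $U_i(\overline{x}_i,y_i)$, where $U_i$ is continuous, strictly concave and strictly increasing in each argument. Her budget constraint can be written as $\overline{x}_i+p_iy_i=\overline{w}_i$, where
\begin{equation}\label{income}
\overline{w}_i=w_i-k|N_i|+\overline{x}_{-i}=w_i+\sum_{j\in N_i}(x_j-k)
\end{equation}
is her \emph{net social income}.

For $m\geq0$, let $\gamma_i(m)\in[0,m]$ be the amount of public good in her best non-negative bundle of cost $m$. This is her \emph{Engel curve}. For convenience, set $\gamma_i(m)=m$ for $m<0$. Utility is strictly concave along the budget line, so for any affordable set of links her unique optimal provision is
\begin{equation}\label{provision}
x_i=\max\{\gamma_i(\overline{w}_i)-\overline{x}_{-i},\,0\}.
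\end{equation}
As there are finitely many sets of links, best replies exist. Without links she provides $x_i^I=\gamma_i(w_i)$, and we write $\overline{k}=\max_i x_i^I$. Normality of both goods takes the following form.

\begin{assumption}\label{normal}
For all $i$ and all $m\leq m'$, $\;0\leq\gamma_i(m')-\gamma_i(m)\leq m'-m$.
\end{assumption}

\noindent This is implied by KM's standing assumption that $\gamma_i'\in[0,1]$. We do not need differentiability.

\smallskip
\noindent\textbf{Equilibrium.} A Nash equilibrium is \emph{sociable} if no player has a best reply that keeps her links and adds one more.\footnote{This is KM's definition in words. Their accompanying formula can also be read as forbidding indifference between two equal contributors, although their Figure 1(b) displays such a tie. The last part of the appendix treats that reading.} It is \emph{strict} if each player has only one best reply. Strict equilibria are therefore sociable.

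\section{Main Analysis}\label{main}

Everything rests on two lemmas. The first records three ways of rearranging a given expenditure on provision and links.

\begin{lemma}\label{exchange}
Suppose that player $i$ plays a best reply, and let $j,l\neq i$.\\
(i) If $j\in N_i$, then $x_j\geq k$.\\
(ii) If $j\notin N_i$ and $x_i,x_j\geq k$, then linking also to $j$ and lowering $x_i$ by $k$ is another best reply.\\
(iii) If $j\in N_i$, $l\notin N_i$ and $x_l\geq x_j$, then moving the link from $j$ to $l$ is another best reply.
\end{lemma}

The second lemma produces a core. Its members demand exactly what they jointly provide, and an outsider who linked to all of them would add less than $k$.

\begin{lemma}\label{core}
Suppose that Assumption \ref{normal} holds and $k\leq\overline{k}$. There are a non-empty set $C\subseteq N$ and provisions $x_i\geq k$ for $i\in C$ such that, with $c=|C|$ and $X=\sum_{i\in C}x_i$,
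\begin{align}
\gamma_i\big(w_i-(c-1)k+X-x_i\big)&=X &&\text{for all } i\in C,\label{inside}\\
\gamma_j\big(w_j-ck+X\big)&<X+k &&\text{for all } j\notin C.\label{outside}
\end{align}
\end{lemma}

To see the idea, suppose that Engel curves are invertible. A player who chooses to consume $X$ of the public good spends $\gamma_i^{-1}(X)-X$ on the private good. The rest of her wealth, which we call her \emph{outlay} $b_i(X)$, goes to provision and links. Outlays weakly fall as $X$ rises. For each size $c$, fill the core with the $c$ largest outlays, and let $X_c$ be the level at which these outlays exactly pay for $X_c$ and for the $c(c-1)$ links within the core. Call the size \emph{viable} if each member's outlay is at least $ck$, enough for $c-1$ links and a provision of $k$.

A core of size $c+1$ needs $2c$ more links than one of size $c$. If size $c+1$ is not viable, its last member brings less than $(c+1)k\leq 2ck$, so she does not cover the extra links and $X_{c+1}<X_c$. At the higher level $X_c$, outlays are no larger, so every outsider falls short of $(c+1)k$. This gives \eqref{outside}.

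The characterization is a direct consequence of Lemma \ref{exchange}.

\begin{proposition}\label{characterization}
Suppose that Assumption \ref{normal} holds. If $k>\overline{k}$, there is a unique Nash equilibrium; it is strict and its network is empty. If $k\leq\overline{k}$, the network of every sociable Nash equilibrium is a core-periphery graph with non-empty core $\{i:x_i\geq k\}$, and the network of every strict Nash equilibrium is a nested split graph.
\end{proposition}

For existence, it is enough to let each outsider reply to the core of Lemma \ref{core}. Outsiders receive no links, so their choices affect nobody else.

\begin{proposition}\label{existence}
If Assumption \ref{normal} holds, a sociable Nash equilibrium exists for every $k>0$. It can be chosen so that no player has a best reply with more links than she sponsors.
\end{proposition}

Proposition \ref{characterization} contains KM's Proposition 1. Proposition \ref{existence} contains their Proposition 2 for every value of $\overline{\gamma}$, as well as the existence claim in their Proposition 4.

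As an illustration, take the economy of KM's Figure 3, where $k=1$, $w=(10,9,8,4)$ and $\gamma_i(m)=m/2$, so that $b_i(X)=w_i-X$. Table \ref{example} shows that the largest viable size is $2$. Players 1 and 2 form the core and provide $10/3$ and $7/3$, which is the equilibrium in panel (a) of that figure.

\begin{table}[htbp]
\centering
\begin{tabular}{l|c|c|c|c}
Size $c$ & 1 & 2 & 3 & 4\\ \hline\hline
Total provision $X_c$ & $5$ & $17/3$ & $21/4$ & $19/5$\\ \hline
Smallest outlay in the core & $5$ & $10/3$ & $11/4$ & $1/5$\\ \hline
Viable & yes & yes & no & no
\end{tabular}
\caption{Choosing the size of the core.}\label{example}
\end{table}

\section{Conclusions}\label{conclusions}

The shape of KM's equilibrium networks comes from the budget constraint, and existence comes from normality together with a count of the links inside the core. The count relies on a common linking cost and on spillovers flowing only to the sponsor of a link. We have not addressed existence when linking costs differ across players or when spillovers flow both ways.

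\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix: Proofs}

\noindent\textbf{Proof of Lemma \ref{exchange}.} Each of the following changes leaves $y_i$ and total spending as they were. Dropping a link to $j$ and raising $x_i$ by $k$ changes $\overline{x}_i$ by $k-x_j$, which cannot be positive at a best reply. This proves (i). The changes in (ii) and (iii) raise $\overline{x}_i$ by $x_j-k\geq0$ and $x_l-x_j\geq0$, respectively, so they again yield best replies. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Lemma \ref{core}.} To make Engel curves invertible, fix $\varepsilon\in(0,1)$ and let $\gamma_i^\varepsilon(m)=(1-\varepsilon)\gamma_i(m)+\varepsilon m$. Then $\gamma_i(m)\leq\gamma_i^\varepsilon(m)\leq m$, and the difference quotients of $\gamma_i^\varepsilon$ lie in $[\varepsilon,1]$. Hence $\gamma_i^\varepsilon$ has an increasing inverse $\phi_i:\mathbb{R}\to\mathbb{R}$, and
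\[
b_i(Z)=w_i+Z-\phi_i(Z)
\]
is continuous, non-increasing and at most $w_i$. Let $b_{(r)}(Z)$ be the $r$-th largest of $b_1(Z),\dots,b_n(Z)$, which is also continuous and non-increasing in $Z$. For $c=1,\dots,n$, put
\[
G_c(Z)=\sum_{r=1}^{c}b_{(r)}(Z)-c(c-1)k.
\]
By the intermediate value theorem, there is a unique $X_c$ with $G_c(X_c)=X_c$, and $G_c(Z)-Z$ has the sign of $X_c-Z$. Call $c$ viable if $b_{(c)}(X_c)\geq ck$.

Size $1$ is viable. Indeed, some $i$ has $\gamma_i^\varepsilon(w_i)\geq x_i^I\geq k$, so $G_1(k)\geq b_i(k)\geq k$ and $b_{(1)}(X_1)=X_1\geq k$. Let $c$ be the largest viable size, and let $C$ consist of $c$ players with the largest values $b_i(X_c)$. For $i\in C$, set $x_i=b_i(X_c)-(c-1)k$. These numbers lie in $[k,w_i]$ and add up to $X_c$. By the definition of $b_i$,
\begin{equation}\label{insideeps}
\gamma_i^\varepsilon\big(w_i-(c-1)k+X_c-x_i\big)=X_c\qquad\text{for all }i\in C.
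\end{equation}

Now let $j\notin C$, so that $c<n$. Since $c+1$ is not viable, $b_{(c+1)}(X_{c+1})<(c+1)k\leq2ck$. Therefore
\[
X_{c+1}=G_c(X_{c+1})+b_{(c+1)}(X_{c+1})-2ck<G_c(X_{c+1}),
\]
which means that $X_{c+1}<X_c$. For every $Z\geq X_c-k$, it follows that
\[
b_j(Z+k)\leq b_j(X_c)\leq b_{(c+1)}(X_c)\leq b_{(c+1)}(X_{c+1})<(c+1)k.
\]
Equivalently, $w_j-ck+Z<\phi_j(Z+k)$. As $\gamma_j\leq\gamma_j^\varepsilon$, we obtain
\begin{equation}\label{outsideeps}
\gamma_j(w_j-ck+Z)<Z+k\qquad\text{for all }j\notin C\text{ and }Z\geq X_c-k.
\end{equation}

Finally, let $\varepsilon\to0$ along a sequence on which $C$ is constant and each $x_i\in[k,w_i]$ converges. Let $X$ be the limit of $X_c$. By continuity, \eqref{insideeps} becomes \eqref{inside}. Far enough along the sequence $X\geq X_c-k$, and then \eqref{outsideeps} with $Z=X$ is \eqref{outside}. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{characterization}.} By Assumption \ref{normal}, $\gamma_i(\overline{w}_i)\leq\gamma_i(w_i+\overline{x}_{-i})\leq x_i^I+\overline{x}_{-i}$. So \eqref{provision} gives $x_i\leq x_i^I$ in every Nash equilibrium. If $k>\overline{k}$, Lemma \ref{exchange}(i) then rules out all links, and each $i$ provides $x_i^I$. At that profile, again by Lemma \ref{exchange}(i), each player's strategy is her only best reply.

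Let $k\leq\overline{k}$, take a sociable equilibrium, and put $C=\{i:x_i\geq k\}$. By Lemma \ref{exchange}(i), every link points into $C$. By Lemma \ref{exchange}(ii) and sociability, any two members of $C$ link to each other. If $C$ were empty, there would be no links and some player would provide $\overline{k}\geq k$, a contradiction.

Suppose that the equilibrium is strict and that $i,i'\notin C$ have incomparable link sets. Pick $j\in N_i\setminus N_{i'}$ and $l\in N_{i'}\setminus N_i$. Both are in $C$, so they differ from $i$ and $i'$. Lemma \ref{exchange}(iii) and strictness give $x_j>x_l$ when applied to $i$, and $x_l>x_j$ when applied to $i'$. This is impossible. \hfill$\blacksquare$

\bigskip

\noindent\textbf{Proof of Proposition \ref{existence}.} Proposition \ref{characterization} covers $k>\overline{k}$. Otherwise, take $C$ and $(x_i)_{i\in C}$ from Lemma \ref{core}.

Give each $j\notin C$ a best reply, with as many links as possible, to the profile in which the members of $C$ provide these amounts and all others provide nothing. By Lemma \ref{exchange}(i), $N_j\subseteq C$. If $x_j\geq k$, then Lemma \ref{exchange}(ii) forces $N_j=C$, and \eqref{provision} and \eqref{outside} give $x_j<k$, a contradiction. Thus all outsiders provide less than $k$. By Lemma \ref{exchange}(i), no best reply links to them, whether they provide these amounts or nothing. Hence each outsider has the same best replies in the two cases, and she plays one with the most links.

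Let each $i\in C$ link to $C\setminus\{i\}$, provide $x_i$, and spend the remainder on the private good. By \eqref{inside}, she consumes $X=\gamma_i(\overline{w}_i)$ of the public good. The remainder is $\overline{w}_i-\gamma_i(\overline{w}_i)\geq0$, so the strategy is feasible and gives her the best bundle of cost $\overline{w}_i$. She links to exactly those other players who provide at least $k$, so by \eqref{income} no set of links yields a higher net social income. Her strategy is therefore a best reply, and by Lemma \ref{exchange}(i) none has more links. \hfill$\blacksquare$

\bigskip

\noindent\textbf{A narrower reading of sociability.} Nothing above depends on this remark. KM's formula, read literally, asks that every other best reply use a proper subset of the player's links. Such equilibria are sociable in our sense, so Proposition \ref{characterization} applies to them. The equilibrium just constructed is of this kind when the provisions in the core are distinct: every best reply then links to the largest contributors first, and \eqref{provision} determines the rest of it.

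Ties cannot be excluded by any positive bound on slopes. Take $a\in(0,1)$, $U_i=\sqrt{a\overline{x}_i}+\sqrt{(1-a)y_i}$ and $p_i=1$, so that $\gamma_i(m)=am$ for $m\geq0$. Let $k=1$ and $w=(W,W,3/2)$ with $W$ large. In equilibrium, players 1 and 2 each receive spillovers of at most $aW+3/2$, so by \eqref{provision} each provides at least $a^2W-2$. If the equilibrium is sociable, both are in the core, while player 3, who cannot afford two links, is not. Then $x_1+x_2=a(W-1+x_2)=a(W-1+x_1)$, so $x_1=x_2$. Player 3 links to exactly one of them and is indifferent as to which. On the narrow reading, then, KM's Proposition 2 holds for no positive constant $\overline{\gamma}$. For $\overline{\gamma}=0$, its hypothesis and $\gamma_i(0)=0$ force $k>\overline{k}$, and Proposition \ref{characterization} supplies a strict equilibrium.

\end{document}
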